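\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}

\title{There are infinitely many nuciferous Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is nuciferous if its adjacency matrix is invertible and the zero entries of the inverse are exactly its diagonal entries. Sciriha et al.\ conjectured that $K_2$ is the only such graph. Ghorbani found finitely many counterexamples in 2016 and conjectured that there are infinitely many nuciferous Cayley graphs. We prove his conjecture by constructing a nuciferous Cayley graph on $\Z_2^d$ for every even $d\ge46$, and we show that every finite graph is an induced subgraph of such a graph. We then prove that every graphon is a limit of nuciferous graphs of odd order. In particular, nuciferous graphs can have arbitrarily many distinct degrees. Both results use a blow-up along the lines of a finite affine plane, which turns the vanishing of the diagonal into a system of linear Diophantine equations.
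\end{abstract}

\section{Introduction}\label{sec:intro}

In the source-and-sink model of molecular conduction, a molecule is a graph $G$ with adjacency matrix $A$, and two leads are attached at vertices $u$ and $v$. If $A$ is invertible, the device conducts at the Fermi level exactly when $(A^{-1})_{uv}\ne0$ \cite{Fowler,Sciriha}. The zero pattern of $A^{-1}$ also describes what happens to the spectrum when a vertex is deleted, since $(A^{-1})_{vv}=0$ if and only if $G-v$ is singular.

Sciriha, Debono, Borg, Fowler and Pickup \cite{Sciriha} singled out an extreme pattern. A graph is \emph{nuciferous} if $A$ is invertible and
\[
(A^{-1})_{uv}=0\quad\Longleftrightarrow\quad u=v .
\]
Such a molecule conducts between any two distinct atoms, but insulates whenever both leads are attached to the same atom. Each vertex-deleted subgraph of a nuciferous graph has a one-dimensional kernel spanned by a vector without zero entries, which is the defining property of the nut graphs of Sciriha and Gutman \cite{SG}.

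It was conjectured in \cite{Sciriha} that $K_2$ is the only nuciferous graph. Ghorbani \cite{Ghorbani} disproved this with a finite list of small Cayley graphs, and conjectured that there are infinitely many nuciferous Cayley graphs. We know of no earlier infinite family, Cayley or otherwise. The difficulty is that the usual ways of making the diagonal vanish create other zeros. The inverse of a nonsingular bipartite graph vanishes on both colour classes, and a tensor product with a nuciferous factor has whole zero blocks in its inverse. What is needed is an exact cancellation that occurs on the diagonal and nowhere else.

In this paper we prove Ghorbani's conjecture and then determine which large-scale structures nuciferous graphs can have.

\begin{introtheorem}\label{thm:cayley}
For every even $d\ge46$ there is a nuciferous Cayley graph on $\Z_2^d$. Given a finite graph $H$, for all sufficiently large even $d$ this Cayley graph can be chosen to contain $H$ as an induced subgraph.
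\end{introtheorem}

In a Cayley graph the diagonal of $A^{-1}$ is constant, so only one equation has to be solved. Without symmetry there is one equation for each orbit of vertices. Our second result shows that these equations impose no restriction at the scale of dense graph limits.

\begin{introtheorem}\label{thm:dense}
Every graphon is the limit, in the cut distance, of a sequence of nuciferous graphs whose orders are odd and tend to infinity.
\end{introtheorem}

Both proofs replace each vertex of a small weighted graph by a copy of the plane $\F_q^2$, and let adjacency depend on the direction of the line joining two points. The underlying algebra is the amorphic association scheme of an affine plane (see \cite{DM}), which is also the basis of Dillon's partial spread construction \cite{Dillon}. Khan and Haidar \cite{KH} reduced a condition on the diagonal of the Laplacian pseudoinverse to rational equations in the module sizes of a blow-up. We make a reduction of the same kind, but our unknowns count the directions carrying each adjacency pattern, and the resulting equations are linear. We solve them explicitly for Theorem~\ref{thm:cayley} and by a local--global argument for Theorem~\ref{thm:dense}. No computer search is used.

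Section~\ref{sec:prelim} records some standard tools, and Section~\ref{sec:blowup} computes the inverse of the blow-up. Theorem~\ref{thm:cayley} is proved in Section~\ref{sec:cayley} and Theorem~\ref{thm:dense} in Section~\ref{sec:dense}. Section~\ref{sec:open} gives consequences and open problems.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $J$ for an all-ones matrix, $e_u$ for a standard basis vector, $\diag M$ for the vector of diagonal entries of $M$, and $\adj M$ for the adjugate. For a prime $\ell$ we write $\Q_\ell$ for the $\ell$-adic numbers and $\mathcal O_\ell$ for the $\ell$-adic integers, keeping $\Z_n$ for the cyclic group.

A \emph{graphon} is a symmetric measurable function $U\colon[0,1]^2\to[0,1]$. A symmetric matrix with entries in $[0,1]$, and in particular a graph, is identified with the corresponding step function with equal steps. The \emph{cut norm} is $\|U\|_\square=\sup_{S,T}|\int_{S\times T}U|$, and the \emph{cut distance} is the infimum of $\|U-U'\|_\square$ over measure-preserving relabellings \cite{Lovasz}.

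We use the following case of Alon's Combinatorial Nullstellensatz \cite{Alon}.

\begin{lemma}\label{lem:cn}
Let $F$ be a polynomial of total degree at most $D$ over a field, in which some product of $D$ distinct variables has a nonzero coefficient. Whatever values are given to the other variables, these $D$ variables can be given values in $\{0,1\}$ so that $F\ne0$.
\end{lemma}

\begin{proof}
Up to sign, the alternating sum of $F$ over the $2^D$ choices equals that coefficient.
\end{proof}

\begin{lemma}\label{lem:lattice}
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item Let $\Lambda$ be a finitely generated subgroup of $\Q^m$, and let $\Lambda_\ell$ be its $\mathcal O_\ell$-span. A rational vector lying in $\Lambda_\ell$ for every prime $\ell$ lies in $\Lambda$. A rational vector lying in $\Lambda_\ell$ for every $\ell\ne3$ lies in $\Z[\frac13]\Lambda$.
\item If a finite family of vectors spans $\Q_\ell^m$, then every sufficiently small $\ell$-adic perturbation of the family has the same $\mathcal O_\ell$-span.
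\end{enumerate}
\end{lemma}

\begin{proof}
For (i), extend a basis of $\Lambda$ to a basis of $\Q^m$ and consider coordinates. For (ii), let $M$ be the $\mathcal O_\ell$-span. Then $\ell M$ is a neighbourhood of $0$, and by Nakayama's lemma the generators still generate $M$ after elements of $\ell M$ are added to them.
\end{proof}

\section{Affine blow-ups}\label{sec:blowup}

A \emph{type} of order $r$ is a symmetric $r\times r$ matrix with entries in $\{0,1\}$; ones on the diagonal are allowed. For a prime power $q$, a \emph{direction} is one of the $q+1$ one-dimensional subspaces of $\F_q^2$.

\begin{definition}[affine blow-up]
Assign a type $B_\lambda$ of order $r$ to each direction $\lambda$. The \emph{affine blow-up} of this assignment is the graph on $\{1,\dots,r\}\times\F_q^2$ in which $(u,x)$ and $(v,y)$ are adjacent if $x\ne y$ and $(B_\lambda)_{uv}=1$, where $\lambda$ is the direction containing $x-y$. Its \emph{base} is the matrix $P=\frac1q\sum_\lambda B_\lambda$.
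\end{definition}

Once $P$ is fixed, we write $N(B)=(B-P)^{-1}$ whenever this inverse exists.

\begin{proposition}\label{prop:inverse}
Let $A$ be the adjacency matrix of an affine blow-up with base $P$. Suppose that $P$ and all the matrices $B_\lambda-P$ are invertible, and put $S=\sum_\lambda N(B_\lambda)$. Then $A$ is invertible, and
\begin{equation}\label{eq:inverse}
q^3(A^{-1})_{(u,x),(v,y)}=\frac{(P^{-1})_{uv}}{q-1}+
\begin{cases}
(q-1)S_{uv}&\text{if }x=y,\\
q\,N(B_\mu)_{uv}-S_{uv}&\text{if }0\ne x-y\in\mu .
\end{cases}
\end{equation}
If the entries of $P$ lie in $[0,1]$, the cut distance between $A$ and $P$ is at most $1/q$.
\end{proposition}

\begin{proof}
Let $K_\lambda$ be the $q^2\times q^2$ matrix whose $(x,y)$ entry is $1$ if $x-y\in\lambda$ and $0$ otherwise. Then $K_\lambda^2=qK_\lambda$, $K_\lambda K_\mu=J$ for $\lambda\ne\mu$, and $\sum_\lambda K_\lambda=J+qI$. Hence $\Pi_0=J/q^2$ and the matrices $\Pi_\lambda=K_\lambda/q-\Pi_0$ are mutually orthogonal projections with sum $I$. Therefore
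\begin{equation}\label{eq:blocks}
A=\sum_\lambda B_\lambda\otimes(K_\lambda-I)
=q(q-1)\,P\otimes\Pi_0+q\sum_\lambda(B_\lambda-P)\otimes\Pi_\lambda .
\end{equation}
We may invert this sum term by term. The $(x,y)$ entry of $q^2\Pi_\lambda$ is $q-1$ if $x-y\in\lambda$ and $-1$ otherwise, which gives \eqref{eq:inverse}.

If the entries of $P$ lie in $[0,1]$, then $P$ and $B_\lambda-P$ have operator norm at most $r$. By \eqref{eq:blocks}, $A-P\otimes J$ has operator norm at most $qr$. Its order is $rq^2$, so its cut norm is at most $1/q$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $P$ be an invertible symmetric matrix with $\diag P^{-1}=0$. Let $\cB$ be a set of types $B$ for which $N(B)$ exists and has no zero on its diagonal. Suppose that nonnegative integers $n_B$, $B\in\cB$, satisfy
\begin{equation}\label{eq:linear}
\sum_Bn_B=q+1,\qquad\sum_Bn_BB=qP,\qquad\sum_Bn_B\diag N(B)=0 .
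\end{equation}
Assign each type $B$ to $n_B$ directions, in any way. The resulting blow-up is nuciferous provided that the right-hand side of \eqref{eq:inverse} is nonzero whenever $u\ne v$.
\end{corollary}

\begin{proof}
The blow-up has base $P$, and $\diag S=0$. For $u=v$, the right-hand side of \eqref{eq:inverse} is therefore $0$ if $x=y$, and $qN(B_\mu)_{uu}\ne0$ otherwise.
\end{proof}

The coefficients on the left of \eqref{eq:linear} do not depend on $q$, so a single base can serve for infinitely many planes.

\section{Existence: a family of nuciferous Cayley graphs}\label{sec:cayley}

\subsection{A base and six types}

Fix a nonzero element $g\in\Z_2^2$. Write $[\alpha,\beta,\gamma]$ for the matrix indexed by $\Z_2^2$ whose $(u,v)$ entry is $\alpha$ if $u+v=0$, is $\beta$ if $u+v=g$, and is $\gamma$ otherwise. The characters of $\Z_2^2$ diagonalise it, with eigenvalues $\alpha+\beta+2\gamma$, $\alpha+\beta-2\gamma$ and $\alpha-\beta$, the last occurring twice. We take
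\[
P=\tfrac18[2,7,3].
\]
Its eigenvalues are $\frac{15}8,\frac38,-\frac58,-\frac58$, and so $P^{-1}=[0,\frac85,-\frac8{15}]$.

We use the six types in Table~\ref{tab:types}. If $8(B-P)$ has eigenvalues $\theta_0,\theta_1,\theta_2,\theta_2$, then each diagonal entry of $N(B)$ equals $2\sigma(B)$, where $\sigma(B)=1/\theta_0+1/\theta_1+2/\theta_2$. None of these values is zero.

\begin{table}[!htbp]
\centering
\caption{The six types and their multiplicities for $q=8k$.}
\label{tab:types}
\begin{tabular}{@{}cccl@{}}
\toprule
$B$ & $(\theta_0,\theta_1,\theta_2)$ & $\sigma(B)$ & $n_B$\\
\midrule
$[0,0,1]$ & $(1,-19,5)$ & $128/95$ & $k+1-a$\\
$[0,1,0]$ & $(-7,5,-3)$ & $-64/105$ & $3k+1+17b$\\
$[0,1,1]$ & $(9,-11,-3)$ & $-64/99$ & $2k-1+a-17b$\\
$[1,0,0]$ & $(-7,5,13)$ & $96/455$ & $a$\\
$[1,1,0]$ & $(1,13,5)$ & $96/65$ & $2k-a-17b$\\
$[1,1,1]$ & $(17,-3,5)$ & $32/255$ & $17b$\\
\bottomrule
\end{tabular}
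\end{table}

\begin{lemma}\label{lem:solve}
For every integer $k\ge2^{17}$ there are integers $a,b$ for which the numbers $n_B$ in Table~\ref{tab:types} are nonnegative and satisfy \eqref{eq:linear} with $q=8k$.
\end{lemma}

\begin{proof}
For all $a$ and $b$ we have $\sum n_B=8k+1$ and $\sum n_BB=[2k,7k,3k]=qP$. Put $D=9\cdot5\cdot7\cdot11\cdot13\cdot19=855855$. In the order of the table, the numbers $D\sigma(B)/32$ are
\[
36036,\quad-16302,\quad-17290,\quad5643,\quad39501,\quad57057/17 .
\]
Consequently
\[
\frac D{32}\sum_Bn_B\sigma(B)=31552k+37024-87184a-597664b .
\]
After division by $16$, the last equation of \eqref{eq:linear} becomes
\begin{equation}\label{eq:dioph}
5449a+37354b=1972k+2314 .
\end{equation}
The numbers $5449$ and $37354$ are coprime, so there is an integer solution with $0\le b\le5448$. Since $1972\cdot2^{17}>37354\cdot5448$, this solution has $a\ge0$. Equation \eqref{eq:dioph} also gives $a<k/2$, and $17b\le92616<k$. Hence all six multiplicities are nonnegative.
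\end{proof}

\subsection{Proof of Theorem~\ref{thm:cayley}}

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Write $d=2s+2$ with $s\ge22$, and let $q=2^s=8k$. Take any affine blow-up with the multiplicities of Lemma~\ref{lem:solve}. Adjacency of $(u,x)$ and $(v,y)$ depends only on $(u+v,x+y)$, so this is a Cayley graph on $\Z_2^2\times\F_q^2\cong\Z_2^d$.

By Corollary~\ref{cor:criterion}, it remains to show that \eqref{eq:inverse} does not vanish when $u\ne v$. Every $\theta_i$ in Table~\ref{tab:types} divides $17D$, so the matrices $17D\,N(B)$ and $17D\,S$ have integer entries. If \eqref{eq:inverse} vanished, then $17D(P^{-1})_{uv}/(q-1)$ would be an integer. As $(P^{-1})_{uv}\in\{\frac85,-\frac8{15}\}$ and $q-1$ is odd, $q-1$ would divide $17D/5=2909907$. This is impossible because $q\ge2^{22}$. The graph is therefore nuciferous.

Now let $H$ be a graph on $\{1,\dots,h\}$, and suppose that $s\ge h$ and $2k\ge\binom h2$. Choose $t_1,\dots,t_h\in\F_q$ linearly independent over $\F_2$, and put $x_i=(t_i,t_i^2)$. The line through $x_i$ and $x_j$ has slope $t_i+t_j$, so the $\binom h2$ pairs determine distinct directions. Exactly $2k$ directions must receive a type with diagonal $1$, and $6k+1$ must receive a type with diagonal $0$. We can thus arrange that the direction of $x_i-x_j$ receives a type with diagonal $1$ exactly when $ij$ is an edge of $H$. The vertices $(0,x_i)$ then induce $H$.
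\end{proof}

\section{How far from vertex-transitive}\label{sec:dense}

To prove Theorem~\ref{thm:dense} we must solve \eqref{eq:linear} for bases close to an arbitrary graphon. We first find a family of types that is rich enough over the reals and modulo every prime $\ell\ge5$. We then choose the base so as to ensure positivity and to deal with the primes $2$ and $3$.

Throughout this section $L\ge21$ and $r=5L$, and types are indexed by $V=\Z_5\times\{1,\dots,L\}$. The sets $\Z_5\times\{i\}$ are called \emph{fibres}. A \emph{position} is an unordered pair $e=uv$ of elements of $V$, possibly equal. A \emph{block} is the set of $25$ positions joining two given distinct fibres. Let $\cB$ be the set of types that are identically $1$ on at least one block, and let $\cB_0$ be the set of members of $\cB$ that are nonsingular over $\Q$. There are $\binom L2>r+2$ blocks, so
\begin{equation}\label{eq:member}
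\text{a type with at most $r+2$ zero positions inside blocks belongs to $\cB$.}
\end{equation}

\subsection{A supply of types}

Let $X=(x_e)$ be the symmetric $r\times r$ matrix with one variable for each position. We regard a monomial as a multigraph on $V$, in which a loop contributes $2$ to the degree of its vertex.

In each monomial of $\det X$ all degrees equal $2$. The squarefree monomials are the spanning disjoint unions of loops and cycles of length at least $3$, and a cycle of length $c$ contributes a factor $2(-1)^{c-1}$ to the coefficient. In particular, a Hamilton cycle has coefficient $\pm2$. We also use the standard expansion
\[
(\adj X)_{uv}=\sum_\pi(-1)^{|\pi|}\Bigl(\prod_{e\in\pi}x_e\Bigr)\det X[V\setminus V(\pi)],
\]
where $\pi$ runs over the paths from $u$ to $v$ and $|\pi|$ is the number of edges. For $u=v$ only the trivial path occurs.

\begin{lemma}\label{lem:monomials}
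Let $e=uv$ be a position.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item $(\det X)^2$ has a squarefree monomial that does not involve $x_e$ and has coefficient $\pm4$ or $\pm8$.
\item $\det X\cdot(\adj X)_{uv}$ has a squarefree monomial with coefficient $\pm2$ or $\pm6$.
\end{enumerate}
In both cases the monomial can be chosen with at most $r+1$ off-diagonal variables.
\end{lemma}

\begin{proof}
(i) If $u\ne v$, take a Hamilton cycle avoiding $e$, together with all loops. One factor must supply the cycle and the other the loops, so the coefficient is $\pm4$. If $u=v$, take two cycles that meet only in $u$ and cover $V$, together with the loops at all other vertices. Each factor must supply one of the cycles, and this determines its loops. The coefficient is $\pm8$.

(ii) If $u=v$, take a Hamilton cycle and the loops at all vertices other than $u$. The cycle must come from $\det X$, so the coefficient is $\pm2$. If $u\ne v$, take a Hamilton cycle avoiding $e$, the edge $e$, and the loops at all vertices other than $u$ and $v$. The $r+1$ edges form three internally disjoint paths from $u$ to $v$. The adjugate supplies one of them, the determinant supplies the cycle formed by the other two, and the loops are then determined. Each of the three choices contributes $2(-1)^r$.
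\end{proof}

\begin{lemma}\label{lem:independent}
Let $P$ be a symmetric $r\times r$ matrix over a field whose characteristic is neither $2$ nor $3$. On the set of those $B\in\cB$ for which $B-P$ is invertible over this field, the functions $1$, $B_e$ and $N(B)_e$, with $e$ running over all positions, are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $c_0+\sum_ec_eB_e+\sum_ed_eN(B)_e=0$ is a nontrivial relation. Put $\Delta=\det(X-P)$. The polynomial
\[
F=\Delta^2\Bigl(c_0+\sum_ec_ex_e\Bigr)+\Delta\sum_ed_e\adj(X-P)_e
\]
then vanishes on all of $\cB$. We distinguish three cases.

If some $c_e\ne0$, the part of $F$ of top degree $2r+1$ is $(\det X)^2\sum_fc_fx_f$. Multiply the monomial of Lemma~\ref{lem:monomials}(i) by $x_e$. Its vertex degrees show that only the summand $f=e$ contributes to it, so its coefficient is nonzero.

If all $c_e$ vanish but $c_0\ne0$, the part of top degree is $c_0(\det X)^2$, and we take any monomial given by Lemma~\ref{lem:monomials}(i).

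Otherwise some $d_e\ne0$, and the part of top degree is $\det X\sum_fd_f(\adj X)_f$. We take the monomial of Lemma~\ref{lem:monomials}(ii). Again its vertex degrees show that only $f=e$ contributes.

In each case $F$ has a squarefree monomial of top degree with a nonzero coefficient and at most $r+2$ off-diagonal variables. Set all other variables equal to $1$. By Lemma~\ref{lem:cn} and \eqref{eq:member}, $F$ is nonzero at some member of $\cB$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:supply}
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item The vectors $(1,B)$, $B\in\cB_0$, generate the group of all pairs consisting of an integer and a symmetric integer matrix.
\item Let $Y$ be symmetric with entries in $[\eta,1-\eta]$, where $\eta(L-1)>1$. For every nonzero real linear functional $c$ on symmetric matrices there is $B\in\cB_0$ with $c(B)>c(Y)$.
\item For distinct $u,v$ in the same fibre there is a type $B^{uv}\in\cB$ of rank $r-1$ whose rows $u$ and $v$ are equal.
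\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a position $e$. The polynomial $\det(X|_{x_e=0})\det(X|_{x_e=1})$ has degree $2r$ and contains the monomial of Lemma~\ref{lem:monomials}(i). Set its other variables equal to $1$. Lemma~\ref{lem:cn} and \eqref{eq:member} then give two members of $\cB_0$ that differ only at $e$. These differences, together with any one vector $(1,B)$, generate the group.

(ii) Write $c(B)=\sum_ec_eB_e$ with $\sum_e|c_e|=1$, and call $|c_e|$ the weight of $e$. Some block has weight at most $1/\binom L2$. A uniformly random Hamilton cycle has expected weight at most $2/(r-1)$, and it meets this block with probability at most $50/(r-1)<\frac12$. Hence some Hamilton cycle avoids the block and has weight at most $4/(r-1)$. Since $L\ge21$, the block and the cycle have total weight at most $1/L$.

Put $B_e=1$ on the block. At positions outside the block and the cycle, put $B_e=1$ if $c_e>0$ and $B_e=0$ otherwise. By Lemma~\ref{lem:cn}, the entries on the cycle can be chosen so that $\det B\ne0$. Then
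\[
c(B)-c(Y)\ge\eta(1-1/L)-1/L>0 .
\]

(iii) By Lemma~\ref{lem:cn} there is a nonsingular type on $V\setminus\{v\}$ that equals $1$ outside a Hamilton cycle. Duplicate the row and column of $u$. The result has rank $r-1$ and at most $r+1$ zero positions inside blocks.
\end{proof}

\subsection{Choosing the base}

Let $C$ be the matrix indexed by $\Z_5$ with $C_{gh}=0$, $1$ or $-1$ according as $g-h$ is $0$, $\pm1$ or $\pm2$. Then $CJ=0$ and $C^2=5I-J$. For rational $\eps\ne0$ these relations give
\[
Q_\eps:=(1-\eps^2)J+4\eps^2I+4\eps C,\qquad
Q_\eps^{-1}=\frac{J-I+C/\eps}{4(5-\eps^2)} .
\]
Thus $Q_\eps$ tends to $J$ as $\eps\to0$, while its inverse always has zero diagonal. Our bases have the form $P=Q_\eps\otimes W$, with $W$ symmetric and invertible of order $L$, so that $\diag P^{-1}=0$. For such a base put
\[
z(B)=\bigl(1,\,B,\,\diag N(B)\bigr)\in\Q^m,\qquad m=1+\binom{r+1}2+r,
\]
and let $\Lambda$ be the group generated by the vectors $z(B)$, $B\in\cB$.

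\begin{proposition}\label{prop:base}
Let $\eta(L-1)>1$, and let $U_0$ be a symmetric $L\times L$ matrix with entries in $(\eta,1-\eta)$. Arbitrarily close to $J\otimes U_0$ there is an invertible symmetric matrix $P$ over $\Z[\frac13]$ with $\diag P^{-1}=0$ such that
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
\item for every $B\in\cB$, the matrix $N(B)$ exists and has no zero on its diagonal;
\item $(P,0)$ is an interior point of the convex hull of the points $(B,\diag N(B))$, $B\in\cB$;
\item $(1,0,0)\in\Lambda$ and $(1,P,0)\in\Z[\frac13]\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose a preliminary matrix $W_0$, then $\eps$, and finally $W$. Let $\cB_1$ consist of $\cB_0$ and the types $B^{uv}$ of Lemma~\ref{lem:supply}(iii).

\smallskip\noindent\emph{Step 1: the choice of $W_0$.}
Choose a symmetric matrix $W_0$ over $\Z[\frac13]$, close to $U_0$ and with entries in $(\eta,1-\eta)$, such that $B-J\otimes W_0$ has rank at least that of $B$ for each $B\in\cB_1$. This is possible because each condition is ensured by the nonvanishing of a minor, which is a polynomial in $W_0$ that is nonzero at $W_0=0$.

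Until Step~4, let $P=Q_\eps\otimes W_0$. For $B\in\cB_0$, the matrix $N(B)$ is a rational function of $\eps$ with no pole at $0$. Now let $u=(g,i)$, $v=(h,i)$ and $\kappa=e_u-e_v$. The matrix $B^{uv}-J\otimes W_0$ has kernel spanned by $\kappa$, so its adjugate is $\gamma\kappa\kappa^\top$ for some $\gamma\ne0$. Hence
\[
\det(B^{uv}-P)=-4\eps\gamma\,\kappa^\top(C\otimes W_0)\kappa+O(\eps^2)
=8\eps\gamma\,C_{gh}(W_0)_{ii}+O(\eps^2).
\]
It follows that
\begin{equation}\label{eq:twin}
\eps\diag N(B^{uv})\longrightarrow\frac{e_u+e_v}{8\,C_{gh}(W_0)_{ii}}\qquad(\eps\to0).
\end{equation}
This is a statement about rational functions over $\Q$, so it holds both in $\R$ and in $\Q_2$.

\smallskip\noindent\emph{Step 2: positivity.}
We claim that (b) holds, even with $\cB_1$ in place of $\cB$, for all small $\eps>0$. Otherwise there is a sequence $\eps\to0$, with a unit vector $(c,d)$ for each term, such that
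\[
c(B-P)+d^\top\diag N(B)\le0\qquad\text{for all }B\in\cB_1 .
\]
Pass to a subsequence along which $(c,d)$ converges, and denote the limit by $(c^*,d^*)$. Taking $B=B^{uv}$, multiplying by $\eps$ and using \eqref{eq:twin}, we obtain $C_{gh}(d^*_u+d^*_v)\le0$. The left-hand sides of these inequalities sum to zero over the ten pairs in a fibre, because $CJ=0$. So $d^*_u+d^*_v=0$ for all such pairs, and $d^*=0$. Then $c^*\ne0$ and $c^*(B-J\otimes W_0)\le0$ for all $B\in\cB_0$, contrary to Lemma~\ref{lem:supply}(ii).

\smallskip\noindent\emph{Step 3: the prime $2$.}
We claim that if $\eps\ne0$ is $2$-adically small, then the $\mathcal O_2$-span of the vectors $z(B)$, $B\in\cB_1$, contains $\mathcal O_2^m$. There is an integer $t\ge0$ such that $\diag N(B)\in2^{-t}\mathcal O_2^r$ for all $B\in\cB_0$ and all small $\eps$. By Lemma~\ref{lem:supply}(i), we can subtract from $z(B^{uv})$ a fixed integer combination of the vectors $z(B)$, $B\in\cB_0$, to obtain a vector $(0,0,y_{uv})$. The vector $\eps y_{uv}$ has the limit \eqref{eq:twin}.

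The limits belonging to the $r$ pairs with $C_{gh}=1$ form a basis of $\Q_2^r$, since these pairs form an odd cycle in each fibre. Let $M$ be the $\mathcal O_2$-span of this basis. By Lemma~\ref{lem:lattice}(ii), for small $\eps$ the corresponding vectors $y_{uv}$ span $\eps^{-1}M$, which contains $2^{-t}\mathcal O_2^r$. The span in question therefore contains $(0,0,y)$ for all $y\in\mathcal O_2^r$, and $(1,B,0)$ for all $B\in\cB_0$. The claim follows from Lemma~\ref{lem:supply}(i).

We now fix $\eps=2^i/3^j$, small enough in $\R$ and in $\Q_2$ for Steps 2 and 3, and with $Q_\eps$ as close to $J$ in $\R$ as we wish. Both conclusions persist for $P=Q_\eps\otimes W$ whenever $W$ is close to $W_0$ in $\R$ and in $\Q_2$. For Step~3 this follows from Lemma~\ref{lem:lattice}(ii).

\smallskip\noindent\emph{Step 4: the prime $3$.}
From now on $P=Q_\eps\otimes W$. We claim that if $k$ is large and $3^kW$ is $3$-adically close to $I$, then $N(B)$ exists for all $B\in\cB$ and $(1,0,0)\in\Lambda_3$.

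We have $P^{-1}=3^kR$, where $R=Q_\eps^{-1}\otimes(3^kW)^{-1}$ has zero diagonal and is close to $R_*=Q_\eps^{-1}\otimes I$. The series
\[
N(B)=-3^kR-3^{2k}RBR-3^{3k}RBRBR-\cdots
\]
converges in $\Q_3$. Apply to the vectors $z(B)$ the invertible linear map
\[
(a,Y,y)\longmapsto\bigl(a,\,Y,\,-3^{-3k}(y+3^{2k}\diag(RYR))\bigr),
\]
which fixes $(1,0,0)$. As $k\to\infty$ and $R\to R_*$, the image of $z(B)$ tends to
\[
f(B)=\bigl(1,\,B,\,\diag(R_*BR_*BR_*)\bigr).
\]
By Lemma~\ref{lem:lattice}(ii), it suffices to show that $(1,0,0)$ is an integer combination of the vectors $f(B)$, $B\in\cB$, and that these vectors span $\Q^m$.

Let $B_1,B_2,B_3$ be the indicator matrices of three distinct blocks. Since $f$ is a polynomial map of degree $2$,
\[
(1,0,0)=f(0)=\sum_{\emptyset\ne T\subseteq\{1,2,3\}}(-1)^{|T|+1}f\Bigl(\sum_{i\in T}B_i\Bigr),
\]
and all seven arguments lie in $\cB$.

For the spanning property, suppose that $c_0+c(B)+\tr(DR_*BR_*BR_*)=0$ on $\cB$, where $D$ is diagonal, and put $Z=R_*DR_*$. Let $E$ and $E'$ be the indicator matrices of two distinct positions. Take the mixed second difference in the directions $E$ and $E'$, starting from the indicator matrix of a block containing neither position. This gives $\tr(ZER_*E')=0$.

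Fix $u$, let $E=e_ue_u^\top$, and choose $v\ne u$ with $(R_*)_{uv}\ne0$. The choice $E'=e_ve_v^\top$ gives $Z_{uv}=0$. For $w\ne v$, the choice $E'=e_ve_w^\top+e_we_v^\top$ gives $(R_*)_{uv}Z_{uw}+(R_*)_{uw}Z_{uv}=0$, so $Z_{uw}=0$. Thus $Z=0$ and $D=0$. Lemma~\ref{lem:supply}(i) now gives $c_0=0$ and $c=0$, which proves the claim.

\smallskip\noindent\emph{Step 5: the choice of $W$.}
For $B\in\cB$ and $u=(g,i)$, the entry $N(B)_{uu}$ is a rational function of the entries of $W$. We show that it is not identically zero. Let $\rho$ be column $g$ of $Q_\eps^{-1}$, and let $\omega$ be column $i$ of $W^{-1}$. Replacing $W$ by $W/\tau$ and expanding at $\tau=0$ gives
\[
N(B)_{uu}=-\tau^2(\rho\otimes\omega)^\top B(\rho\otimes\omega)+O(\tau^3).
\]
Suppose that $B$ equals $1$ on the block joining fibres $j$ and $j'$. The coefficient of $\omega_j\omega_{j'}$ in this quadratic form is then $2(\sum_h\rho_h)^2=2/(5-\eps^2)^2\ne0$. Since $W^{-1}$ is an arbitrary invertible symmetric matrix, the function is nonzero. Hence (a) holds whenever $W$ avoids the zero set of a certain nonzero polynomial.

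Take $W=3^{-k}W'$ with $W'$ a symmetric integer matrix. The conditions on $W$ in $\Q_2$ and $\Q_3$ are met by placing each entry of $W'$ in a suitable residue class, to a modulus independent of $k$. The condition in $\R$ is met by placing each entry in an interval of length proportional to $3^k$. The number of admissible values for each entry thus tends to infinity with $k$, and for large $k$ we can avoid the zero set. Fix such a $W$. Then (a), (b) and the conclusions of Steps 3 and 4 all hold.

\smallskip\noindent\emph{Step 6: the remaining primes.}
Let $\ell\ge5$. The matrix $P$ has entries in $\Z[\frac13]$, so it can be reduced modulo $\ell$. If $B-P$ is invertible modulo $\ell$, then $z(B)\in\mathcal O_\ell^m$. By Lemma~\ref{lem:independent}, the reductions of these vectors span $\F_\ell^m$. Hence $\Lambda_\ell\supseteq\mathcal O_\ell^m$, and by Step~3 the same is true for $\ell=2$. Both vectors in (c) therefore lie in $\Lambda_\ell$ for every $\ell\ne3$, and $(1,0,0)\in\Lambda_3$ by Step~4. Lemma~\ref{lem:lattice}(i) gives (c).
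\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
A graphon can be approximated arbitrarily well in $L^1$, and hence in the cut norm, by a matrix $U_0$ as in Proposition~\ref{prop:base} with $L$ odd. Indeed, we first move its values into $[2\eta,1-2\eta]$ for a small $\eta$, and then average over an $L\times L$ grid with $L$ odd and large. Let $P$ be given by that proposition. By Proposition~\ref{prop:inverse}, it suffices to find a nuciferous blow-up with base $P$ for every large power $q$ of $3$. Its order $5Lq^2$ is odd.

Consider the real affine space
\[
\mathcal W=\Bigl\{w\in\R^{\cB}:\ \sum_Bw_B\,z(B)=(1,P,0)\Bigr\}.
\]
By (b) it contains a point with all coordinates positive. By (c) it contains a point over $\Z[\frac13]$. Its direction space has an integer basis, so the points over $\Z[\frac13]$ are dense in $\mathcal W$.

Put $\overline N=\sum_Bw_BN(B)$. For $u\ne v$, Lemma~\ref{lem:independent} shows that the function $B\mapsto N(B)_{uv}$ is not a linear combination of the coordinates of $z(B)$. Hence $\overline N_{uv}$ is a nonconstant affine function on $\mathcal W$. We can therefore choose $w\in\mathcal W$, with positive coordinates in $\Z[\frac13]$, such that
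\begin{equation}\label{eq:generic}
\overline N_{uv}\ne0\quad\text{and}\quad\overline N_{uv}\ne N(B)_{uv}
\qquad\text{for all }u\ne v\text{ and all }B\in\cB .
\end{equation}

By (c) there are integers $a_B$ with $\sum_Ba_Bz(B)=(1,0,0)$. If $q$ is a sufficiently large power of $3$, the numbers
\[
n_B=qw_B+a_B
\]
are positive integers, and they satisfy \eqref{eq:linear}. For the corresponding blow-up we have $S=q\overline N+O(1)$ as $q\to\infty$. When $u\ne v$, the right-hand side of \eqref{eq:inverse} is therefore
\[
q^2\,\overline N_{uv}+O(q)\qquad\text{or}\qquad q\bigl(N(B_\mu)_{uv}-\overline N_{uv}\bigr)+O(1).
\]
Since $\cB$ is finite, \eqref{eq:generic} shows that all these values are nonzero for large $q$. By (a) and Corollary~\ref{cor:criterion}, the blow-up is nuciferous.
\end{proof}

\section{Consequences and open problems}\label{sec:open}

We note three consequences of the main theorems.
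\begin{itemize}[leftmargin=2em,itemsep=2pt]
\item \emph{Degrees.} The degree functions $x\mapsto\int U(x,y)\,dy$ of two graphons differ in $L^1$ by at most twice the cut norm of their difference. Applying Theorem~\ref{thm:dense} to $U(x,y)=xy$ gives nuciferous graphs whose normalised degrees tend in distribution to the uniform distribution on $[0,\frac12]$. Thus neither the number of distinct degrees nor the ratio of the largest to the smallest degree is bounded.
\item \emph{Nut graphs.} If $G$ is nuciferous, column $v$ of $A^{-1}$ restricts to a kernel vector of $G-v$ without zero entries, and $G-v$ has nullity one by interlacing. Graphs all of whose vertex-deleted subgraphs are nut graphs are therefore dense in the space of graphons.
\item \emph{Subgraph densities.} Homomorphism densities are continuous in the cut distance \cite{Lovasz}. Any non-strict polynomial inequality between them that holds for all large nuciferous graphs thus holds for all graphs.
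\end{itemize}

\paragraph{Open questions.}
Our examples are large and dense, and the method does not answer the following questions.
\begin{enumerate}[leftmargin=2em,itemsep=2pt]
\item \emph{Bounded degree.} Are there infinitely many nuciferous graphs of bounded maximum degree? Maximum degree $3$ is the case relevant to conjugated hydrocarbons.
\item \emph{Other groups.} Is there a nuciferous Cayley graph of odd order? Are there infinitely many nuciferous circulants?
\item \emph{Small examples.} What is the least odd order of a nuciferous graph, and what is the least order of one that is not regular?
\end{enumerate}

\end{document}
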